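# A short proof of the Γ-limits for thin films with transversally varying prestrain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewicka and Lučić computed the Γ-limits, at orders $h^2$ and $h^4$, of the elastic energy of a thin film whose prestrain varies across its thickness $h$. We give a short proof of both limits under the original hypotheses. It includes compactness and the splitting of the second limit into stretching, bending, curvature and excess. Beyond standard facts, it uses only the Friesecke–James–Müller rigidity estimate. Convolution at scale $h$ replaces Lusin truncation, the optimal correctors are never computed, and one exact identity gives both bounds at order $h^4$.

## 1. Introduction

### 1.1 Setting

Let $\omega\subset\mathbb R^2$ be a bounded connected open set with Lipschitz boundary, and let $I=(-\frac12,\frac12)$. We rescale the film $\omega\times hI$ to $\Omega=\omega\times I$, with points $(x,t)$, and write
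$$\nabla=(\partial_1,\partial_2),\qquad \nabla_hu=[\nabla u,\ h^{-1}\partial_tu],\qquad \langle f\rangle=\int_If\,dt,\qquad A\odot B=\tfrac12(A^TB+B^TA).$$
The upper left $2\times2$ block of a matrix $F$ is $F'$. The indices $i,j$ range over $\{1,2\}$. Error terms are uniform on $\Omega$, except that $O_{L^2}$ denotes a bound in $L^2$.

The prestrain is a Riemannian metric
$$G^h=G_0(x)+hG_1(x,t)+\tfrac{h^2}2G_2(x,t)+o(h^2).$$
Here $G_0,G_1,G_2$ are symmetric and smooth up to the boundary, $G_0$ is positive definite on $\bar\omega$, and $\langle G_1\rangle=0$. The energy of $u\in H^1(\Omega;\mathbb R^3)$ is
$$\mathcal E^h(u)=\int_\Omega W\big(\nabla_hu\,(G^h)^{-1/2}\big).$$
The Borel function $W:\mathbb R^{3\times3}\to[0,\infty]$ vanishes on $SO(3)$ and is finite and $C^2$ near $SO(3)$. It satisfies $W(RF)=W(F)$ for $R\in SO(3)$, and $W(F)\ge c\operatorname{dist}^2(F,SO(3))$ with $c>0$. No upper bound on $W$ is assumed.

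For symmetric matrices $E$ and $e$ of sizes $3$ and $2$, put
$$q_3(x,E)=D^2W(\mathrm{Id})(X,X)\ \text{ with }X=G_0^{-1/2}EG_0^{-1/2},\qquad q_2(x,e)=\min_{E'=e}q_3(x,E).$$
These forms are uniformly positive definite. Hence $\|e\|_q^2=\int_\Omega q_2(x,e)$ defines a Hilbert norm equivalent to the $L^2$ norm. Let $\mathbb E_n$ be the subspace of fields that are polynomials of degree at most $n$ in $t$.

Set $\ell=t^2-\frac1{12}$ and $\mu=30t-120t^3$. The *effective metric*, defined for small $|x_3|$, is $\hat G=G_0+x_3\hat G_1+\frac12x_3^2\hat G_2$. Its symmetric coefficients are given by
$$\hat G_1'=12\langle tG_1'\rangle,\qquad \hat G_1e_3=\langle\mu G_1e_3\rangle,\qquad \hat G_2=180\langle\ell G_2\rangle .$$
Let $\mathcal R_{klmn}$ be its Riemann tensor at $x_3=0$, and write $\mathcal R=[\mathcal R_{i3j3}]$.

### 1.2 The theorems of Lewicka and Lučić

Let $\mathcal Y=\{y\in H^2(\omega;\mathbb R^3):\nabla y\odot\nabla y=G_0'\}$. For $y\in\mathcal Y$ there is a unique $b$ such that the *frame* $Q=[\nabla y,b]$ lies in $SO(3)G_0^{1/2}$. The field $b$ is a combination of $\partial_1y$, $\partial_2y$ and $\partial_1y\times\partial_2y$ with smooth coefficients, so $Q\in H^1\cap L^\infty$. Put $\beta(y)=\nabla y\odot\nabla b-\frac12\hat G_1'$ and
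$$\mathcal I_2(y)=\tfrac12\big\|t\,\nabla y\odot\nabla b-\tfrac12G_1'\big\|_q^2=\tfrac1{24}\|\beta(y)\|_q^2+\tfrac18\operatorname{dist}_q^2(G_1',\mathbb E_1).$$
The two expressions agree because $t\hat G_1'$ is the orthogonal projection of $G_1'$ onto $\mathbb E_1$.

**Theorem A (order $h^2$).**

(a) If $\mathcal E^h(u^h)\le Ch^2$ and $\int_\Omega u^h=0$, then along a subsequence $u^h\to y\in\mathcal Y$ in $H^1$ and $\nabla_hu^h\to Q$ in $L^2$.

(b) If $u^h\to y\in\mathcal Y$ in $H^1$, then $\liminf h^{-2}\mathcal E^h(u^h)\ge\mathcal I_2(y)$.

(c) For every $y\in\mathcal Y$ there are $u^h\to y$ in $H^1$ with $\nabla_hu^h\to Q$ in $L^2$ and $h^{-2}\mathcal E^h(u^h)\to\mathcal I_2(y)$.

(d) We have $\inf\mathcal E^h=o(h^2)$ if and only if $G_1'=t\hat G_1'$ and $\beta(y_0)=0$ for some $y_0\in\mathcal Y$. Such a $y_0$ is smooth on $\bar\omega$ and unique up to rigid motions.

Now assume $\inf\mathcal E^h=o(h^2)$, and fix $y_0$ as in (d), with frame $Q_0=[\nabla y_0,b_0]$. Define
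$$\mathcal V=\{V\in H^2(\omega;\mathbb R^3):\nabla y_0\odot\nabla V=0\},\qquad \mathcal S=\operatorname{cl}_{L^2}\{\nabla y_0\odot\nabla w:w\in H^1(\omega;\mathbb R^3)\}.$$
For $V\in\mathcal V$ define $p\in H^1(\omega;\mathbb R^3)$, and define $d\in C^\infty(\bar\Omega;\mathbb R^3)$, by
$$Q_0\odot[\nabla V,p]=0,\qquad Q_0\odot[t\nabla b_0,\partial_td]=\tfrac12G_1,\qquad\langle d\rangle=0.\tag{1}$$
In both matrix equations the upper left block holds by hypothesis. The third columns determine $Q_0^Tp$ and $Q_0^T\partial_td$. Set
$$B(V)=\nabla y_0\odot\nabla p+\nabla b_0\odot\nabla V,\qquad N=\nabla y_0\odot\nabla d+\tfrac{t^2}2\nabla b_0\odot\nabla b_0-\tfrac14G_2',$$
$$\mathcal I_4(V,S)=\tfrac12\big\|S+\tfrac12\nabla V\odot\nabla V+tB(V)+N\big\|_q^2 .$$
To a deformation $u^h$ we associate
$$V^h=h^{-1}(\langle u^h\rangle-y_0),\qquad S^h=h^{-1}\nabla y_0\odot\nabla V^h .$$

**Theorem B (order $h^4$).** Assume $\inf\mathcal E^h=o(h^2)$.

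(a) Let $\mathcal E^h(u^h)\le Ch^4$. After composing $u^h$ with rigid motions and passing to a subsequence, there is $(V,S)\in\mathcal V\times\mathcal S$ with
$$u^h\to y_0\text{ in }H^1,\quad\nabla_hu^h\to Q_0\text{ in }L^2,\quad V^h\to V\text{ in }H^1,\quad S^h\rightharpoonup S\text{ in }L^2.\tag{2}$$

(b) If (2) holds with $(V,S)\in\mathcal V\times\mathcal S$, then $\liminf h^{-4}\mathcal E^h(u^h)\ge\mathcal I_4(V,S)$.

(c) For every $(V,S)\in\mathcal V\times\mathcal S$ there are $u^h$ satisfying (2) with $h^{-4}\mathcal E^h(u^h)\to\mathcal I_4(V,S)$.

(d) The limit splits into stretching, bending, curvature and excess:
$$\mathcal I_4=\tfrac12\big\|S+\tfrac12\nabla V\odot\nabla V+\langle N\rangle\big\|_q^2+\tfrac1{24}\big\|B(V)+12\langle tN\rangle\big\|_q^2+\tfrac1{1440}\|\mathcal R\|_q^2+\tfrac12\operatorname{dist}_q^2(N,\mathbb E_2).$$

These statements correspond to Theorems 2.1, 2.3, 2.4, 3.2, 6.1–6.3 and 7.5 of [LL], in the arXiv numbering. Our $d$ is their $\vec d_0-\langle\vec d_0\rangle$. Section 5 derives the non-oscillatory case, the curvature criteria and the coercivity estimates.

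### 1.3 Earlier proofs and what is new

For $G^h=\mathrm{Id}$ the two limits are due to Friesecke, James and Müller [FJM1, FJM2]. For metrics independent of the thickness variable, see [LP, BLS] at order $h^2$ and [LRR] at order $h^4$.

Several other works overlap with [LL]:

- Kupferman and Solomon [KS] treat order $h^2$ for a fixed metric in any dimension.
- Maor and Shachar [MS] relate the energy scaling to curvature in that setting.
- Padilla-Garza [P] extends the result at order $h^2$.
- Lewicka [L1] treats the orders beyond $h^4$ for a fixed metric. The monograph [L2] gives an account of the subject.

I know of no simpler proof of Theorem B than the one in [LL], which takes its compactness statements and several estimates from [BLS, LRR].

The theorems here are not new. The proof differs from that one in four ways.

1. **Convolution replaces truncation.** Since $W$ may be infinite away from $SO(3)$, the construction needs uniformly small strains. The standard method [FJM1, LMP, LP, LL] uses a Lusin-type truncation theorem for $H^2$ maps, an extra small parameter, and separate estimates on an exceptional set. We convolve at scale exactly $h$ (Lemma 1). No density theorem for smooth isometries is needed either.
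2. **The optimal correctors are not computed.** Lemma 2(b) passes from $q_3$ to $q_2$ at both orders. It replaces the explicit fields $\vec d,\vec q^{\,h},\vec k_0,\vec r^{\,h}$ of [LL].
3. **One exact identity gives both bounds at order $h^4$.** This is (7) below. We need no expansion of $(G^h)^{-1/2}$, no projection of the approximating fields onto $SO(3)$, and no difference quotients.
4. **The geometry needs almost no computation.** A fact about skew matrices and a comparison with a flat metric replace the Gauss–Codazzi and Christoffel calculations.

Lemma 2(a) is the cut-off argument of [FJM1]. Lemma 3 is the approximation scheme of [FJM1, FJM2], with the changes of variables of [LP, LRR]. Both are proved below. The reference deformation $Y^h$ and the frame equation $\partial_iQ_0=Q_0\Gamma_i$ appear in [LL]. The observation that mollified $H^1$ maps in two dimensions stay uniformly close to their target manifold goes back to Schoen and Uhlenbeck [SU].

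We use the following result, as do the earlier proofs.

**Rigidity estimate** ([FJM1, Theorem 3.1]; see [FJM2] for the uniformity). *If $U\subset\mathbb R^3$ is a bounded Lipschitz domain and $v\in H^1(U;\mathbb R^3)$, there is $R\in SO(3)$ with*
$$\|Dv-R\|_{L^2(U)}\le C_U\|\operatorname{dist}(Dv,SO(3))\|_{L^2(U)}.$$
*The constant is invariant under dilations. It can be chosen uniformly for domains that are bi-Lipschitz equivalent with uniform constants.*

## 2. Three lemmas

Fix an even $\rho\in C_c^\infty(\mathbb R^2)$ with integral $1$, and let $\rho_h=h^{-2}\rho(\cdot/h)$. We write $\tilde f=f*\rho_h$, suppressing $h$. Maps in $H^k(\omega)$ are first extended to $H^k(\mathbb R^2)$. The extensions need not satisfy any constraint.

**Lemma 1.** *If $f\in H^1(\mathbb R^2)$, then $\tilde f\to f$ in $H^1$ and*
$$h^{-1}\|\tilde f-f\|_{L^2}+h\|\tilde f\|_{W^{1,\infty}}\to0 .$$

*Proof.* The first claim is standard. The displayed quantity is a seminorm in $f$, bounded by $C\|f\|_{H^1}$ uniformly in $h$. For its first term, use $\|f(\cdot-z)-f\|_{L^2}\le|z|\,\|\nabla f\|_{L^2}$. For its second term, use Cauchy–Schwarz and the identity $h\|\rho_h\|_{L^2}=\|\rho\|_{L^2}$, which holds in dimension two. For $f\in C_c^\infty$ the seminorm is $O(h)$, because $\rho$ is even. The claim follows by density. ∎

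Let $\delta=h$ in Theorem A and $\delta=h^2$ in Theorem B. Define
$$E[u]=\frac{\nabla_hu\odot\nabla_hu-G^h}{2\delta},\qquad r[u]=\operatorname{dist}\big(\nabla_hu,\ SO(3)(G^h)^{1/2}\big).$$
Then $\int_\Omega r[u]^2\le C\mathcal E^h(u)$ and $|E[u]|\le C(r[u]+r[u]^2)/\delta$.

**Lemma 2.** (a) *If $\mathcal E^h(u^h)\le C\delta^2$, then along a subsequence $E[u^h]$ converges weakly in $L^1$ to some $E\in L^2$, and*
$$\liminf\delta^{-2}\mathcal E^h(u^h)\ge\tfrac12\|E'\|_q^2.$$

(b) *Suppose that $r[u^h]\to0$ uniformly, and that $\nabla_hu^h\to Q$ and $E[u^h]\to E$ in $L^2$. Then there are smooth $k^h$ with $\langle k^h\rangle=0$ and $\nabla_hk^h\to0$ uniformly, such that*
$$\delta^{-2}\mathcal E^h(u^h+k^h)\to\tfrac12\|E'\|_q^2 .$$

*Proof.* Where $r[u]$ is small, $F=\nabla_hu\,(G^h)^{-1/2}$ has positive determinant, so $W(F)=W(\sqrt{F^TF})$. Also $F^TF=\mathrm{Id}+2\delta(G^h)^{-1/2}E[u](G^h)^{-1/2}$. At such points Taylor's formula gives
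$$\big|\delta^{-2}W(F)-\tfrac12q_3(x,E[u])\big|\le\eta\big(r[u]+h\big)\,|E[u]|^2,\tag{3}$$
where $\eta$ is a fixed function with $\eta(s)\to0$ as $s\to0$.

(a) Let $\chi^h$ be the indicator of $\{r[u^h]\le\sqrt\delta\}$. Then $\chi^hE[u^h]$ is bounded in $L^2$, so a subsequence converges weakly in $L^2$ to some $E$. The remainder satisfies
$$\int_\Omega(1-\chi^h)|E[u^h]|\le C\delta^{-3/2}\int_\Omega r[u^h]^2\le C\sqrt\delta .$$
By (3) and weak lower semicontinuity,
$$\liminf\delta^{-2}\mathcal E^h(u^h)\ge\liminf\tfrac12\int_\Omega q_3(x,\chi^hE[u^h])\ge\tfrac12\int_\Omega q_3(x,E)\ge\tfrac12\|E'\|_q^2 .$$

(b) Given $c\in C^\infty(\bar\Omega;\mathbb R^3)$, define $k$ by $\partial_tk=c$ and $\langle k\rangle=0$. Then $r[u^h+h\delta k]\to0$ uniformly, and
$$E[u^h+h\delta k]=E[u^h]+\nabla_hu^h\odot[h\nabla k,c]+O(\delta)\ \to\ E_c:=E+\operatorname{sym}(Q^Tc\otimes e_3)\quad\text{in }L^2 .$$
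By (3), $\delta^{-2}\mathcal E^h(u^h+h\delta k)\to\frac12\int_\Omega q_3(x,E_c)$.

Since $Q^TQ=G_0$, the fields $Q^Tc$ are dense in $L^2$. So the $E_c$ are dense among the symmetric $L^2$ fields with block $E'$, and $\inf_c\int_\Omega q_3(x,E_c)=\|E'\|_q^2$. A diagonal sequence gives $k^h$. ∎

Adding $k^h$ changes neither $\langle u^h\rangle$ nor the limits of $u^h$ and $\nabla_hu^h$.

For the next lemma, let $P^h=G_0^{1/2}$ if $\delta=h$. If $\delta=h^2$, let $P^h=\nabla_hY^h$, where the $Y^h$ are smooth maps with $\nabla_hY^h=Q_0+O(h)$ and $E[Y^h]=O(1)$. Such maps are given in Section 4.

**Lemma 3.** *If $\mathcal E^h(u^h)\le C\delta^2$, then for small $h$ there is $R^h\in H^1(\omega;\mathbb R^{3\times3})$ with*
$$\|\nabla_hu^h-R^hP^h\|_{L^2}+h\|\nabla R^h\|_{L^2}+\|\operatorname{dist}(R^h,SO(3))\|_{L^2}\le C\delta .$$

*Proof.* Let $\varphi_a$, $a\in h\mathbb Z^2$, be the piecewise bilinear hat functions. They sum to $1$, satisfy $|\nabla\varphi_a|\le C/h$, and vanish outside $\Sigma_a=a+(-h,h)^2$. Consider only those $a$ for which $\Sigma_a$ meets $\omega$.

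If $\Sigma_a\subset\omega$, put $D_a=\Sigma_a$. Otherwise $\Sigma_a$ contains a point $z\in\partial\omega$. In one of finitely many boundary charts, $\omega$ is $\{x_2>\gamma(x_1)\}$ near $z$, and we put
$$D_a=\{|x_1-z_1|<Lh,\ 0<x_2-\gamma(x_1)<Lh\}$$
with $L$ large and fixed. Then $\Sigma_a\cap\omega\subset D_a\subset\omega$, and the $D_a$ have bounded overlap. The cells $D_a\times hI$ are uniformly bi-Lipschitz equivalent to a cube of side $h$.

Define a map $\phi_a$ on each cell. If $\delta=h$, it is the linear map $G_0(x_a)^{1/2}$ for some $x_a\in D_a$. If $\delta=h^2$, it is $\phi_a(x,ht)=Y^h(x,t)$. In both cases $D\phi_a=P^h+O(\delta)$, and $D\phi_a$ is within $O(h)$ of a constant matrix that is bounded with bounded inverse. Any two points of the cell are joined in it by a path of length at most $C$ times their distance. Integrating along this path shows that $\phi_a$ is uniformly bi-Lipschitz for small $h$.

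Since $\det P^h>0$ and $P^h\odot P^h=G^h+O(\delta)$, polar decomposition gives
$$\operatorname{dist}(\nabla_hu^h,SO(3)P^h)\le r[u^h]+C\delta.$$
View $u^h$ as a map on the cell, apply the rigidity estimate to $u^h\circ\phi_a^{-1}$, and change variables back. With $M=\nabla_hu^h(P^h)^{-1}$, we obtain $R_a\in SO(3)$ such that
$$\int_{D_a\times I}|M-R_a|^2\le C\int_{D_a\times I}\big(r[u^h]^2+\delta^2\big).$$

Set $R^h=\sum_a\varphi_aR_a$. Then $R^h-M=\sum_a\varphi_a(R_a-M)$ and $\partial_iR^h=\sum_a\partial_i\varphi_a\,(R_a-M)$. Therefore, almost everywhere in $\Omega$,
$$|M-R^h|+h|\nabla R^h|+\operatorname{dist}(R^h,SO(3))\le C\sum_a\mathbf 1_{D_a}|M-R_a| .$$
Square and integrate, using the bounded overlap. ∎

## 3. Proof of Theorem A

Here $\delta=h$.

**(a) Compactness.** The fields $R^h$ of Lemma 3 are bounded in $H^1$. Along a subsequence they converge in $L^2$ to some $R\in H^1(\omega;SO(3))$. Hence
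$$\nabla_hu^h=R^hG_0^{1/2}+O_{L^2}(h)\to Q:=RG_0^{1/2}\quad\text{in }L^2.\tag{4}$$
By Poincaré's inequality, $u^h$ converges in $H^1$ to a map $y$ independent of $t$. The first two columns of $Q$ form $\nabla y$. Thus $y\in\mathcal Y$, and $Q$ is its frame.

**(b) Lower bound.** We may assume that the lower limit is finite and is a limit. Along a subsequence, (4) and Lemma 2(a) then apply.

Write $u^h=y^h+hz^h$ with $y^h=\langle u^h\rangle$. Since $\langle z^h\rangle=0$ and $\partial_tz^h\to b$, Poincaré's inequality in $t$ gives $z^h\to tb$ in $L^2$. Since $R^hG_0^{1/2}$ does not depend on $t$, (4) bounds $\nabla z^h$ in $L^2$. Hence $\nabla z^h\rightharpoonup t\nabla b$, while $\nabla y^h\to\nabla y$ strongly. Now
$$E[u^h]'=\frac{\nabla y^h\odot\nabla y^h-G_0'}{2h}+\nabla y^h\odot\nabla z^h+\tfrac h2\nabla z^h\odot\nabla z^h-\tfrac12G_1'+O(h).$$
The first term on the right does not depend on $t$. Passing to the weak $L^1$ limit gives
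$$E'=\sigma(x)+\big(t\,\nabla y\odot\nabla b-\tfrac12G_1'\big)$$
for some $\sigma\in L^2(\omega)$. The bracket has zero mean in $t$, so it is orthogonal to $\sigma$. Thus $\frac12\|E'\|_q^2\ge\mathcal I_2(y)$.

**(c) Recovery sequence.** Take $u^h=\tilde y+ht\tilde b$. Then $\nabla_hu^h=\tilde Q+hT^h$, where $T^h=t[\nabla\tilde b,0]$. By Lemma 1, $T^h\to t[\nabla b,0]$ in $L^2$ and $hT^h\to0$ uniformly.

For $x\in\omega$ and almost every $z\in\omega$ with $|z-x|<h$,
$$\operatorname{dist}\big(\tilde Q(x),SO(3)G_0(x)^{1/2}\big)\le Ch\|\nabla\tilde Q\|_{L^\infty}+|\tilde Q(z)-Q(z)|+Ch .$$
These $z$ fill a set of area at least $ch^2$, so the average of the middle term over them is at most $Ch^{-1}\|\tilde Q-Q\|_{L^2}$. Lemma 1 now shows that $r[u^h]\to0$ uniformly. In particular, $\tilde Q$ is uniformly bounded on $\omega$.

Since $Q\odot Q=G_0$,
$$E[u^h]=\frac{\tilde Q-Q}{2h}\odot(\tilde Q+Q)+\big(\tilde Q+\tfrac h2T^h\big)\odot T^h-\tfrac12G_1+O(h).$$
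The first term tends to $0$ in $L^2$ by Lemma 1. The factor $\tilde Q+\frac h2T^h$ is uniformly bounded and tends to $Q$ in measure. So $E[u^h]\to tQ\odot[\nabla b,0]-\frac12G_1$ in $L^2$, and Lemma 2(b) gives the recovery sequence.

**(d) The zero set of $\mathcal I_2$.** By (a)–(c), $\inf\mathcal E^h=o(h^2)$ holds exactly when $\mathcal I_2$ vanishes somewhere on $\mathcal Y$. This is the stated condition.

For smoothness and uniqueness we use the following fact.

> (★) If $K_1,K_2$ are skew $3\times3$ matrices with $K_1e_2=K_2e_1$, then $\kappa=[(K_i)_{j3}]$ is symmetric and $|K_1|^2+|K_2|^2=2|\kappa|^2$.

Indeed, the three components of the hypothesis read $(K_1)_{12}=0$, $(K_2)_{21}=0$ and $(K_1)_{32}=(K_2)_{31}$.

Let $\Gamma_i$ be the Christoffel matrices of $\hat G$ at $x_3=0$, defined by
$$(G_0\Gamma_i)_{kl}=\tfrac12\big(\partial_i\hat G_{kl}+\partial_l\hat G_{ki}-\partial_k\hat G_{il}\big).$$
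They satisfy $G_0\Gamma_i+\Gamma_i^TG_0=\partial_iG_0$ and $\Gamma_1e_2=\Gamma_2e_1$. Hence for $y\in\mathcal Y$ the matrices $K_i=Q^T(\partial_iQ-Q\Gamma_i)$ satisfy the hypotheses of (★). Moreover,
$$(K_i)_{j3}=\partial_jy\cdot\partial_ib-\tfrac12(\hat G_1)_{ij}-\tfrac12\big(\partial_i(G_0)_{j3}-\partial_j(G_0)_{i3}\big).$$
The symmetric part of this matrix is $\beta(y)$, so $\kappa=\beta(y)$ and
$$\sum_i\big|Q^T(\partial_iQ-Q\Gamma_i)\big|^2=2|\beta(y)|^2.\tag{5}$$

Thus $\beta(y_0)=0$ means $\partial_iQ_0=Q_0\Gamma_i$. By induction $Q_0\in W^{k,\infty}(\omega)$ for every $k$, so $y_0$ is smooth on $\bar\omega$. For any $y\in\mathcal Y$, the rotation field $QQ_0^{-1}$ satisfies
$$\partial_i(QQ_0^{-1})=(\partial_iQ-Q\Gamma_i)Q_0^{-1}.\tag{6}$$
It is therefore constant if $\beta(y)=0$, which proves uniqueness. ∎

## 4. Proof of Theorem B

Here $\delta=h^2$. Put
$$Y^h=y_0+htb_0+h^2d,\qquad Q_1=[t\nabla b_0,\partial_td].$$
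Then $\langle Y^h\rangle=y_0$ and $\nabla_hY^h=Q_0+hQ_1+h^2[\nabla d,0]$. By (1),
$$E[Y^h]\to Q_0\odot[\nabla d,0]+\tfrac12Q_1\odot Q_1-\tfrac14G_2\quad\text{uniformly}.$$
The upper left block of this limit is $N$.

Write any deformation as $u^h=Y^h+hv^h$, so that $V^h=\langle v^h\rangle$. Expanding the square gives the exact identity
$$E[u^h]=E[Y^h]+h^{-1}Q_0\odot\nabla_hv^h+\Big(Q_1+h[\nabla d,0]+\tfrac12\nabla_hv^h\Big)\odot\nabla_hv^h.\tag{7}$$

**(a) Compactness.** By Lemma 3 and Poincaré's inequality, $R^h$ is within $Ch$ in $H^1$ of its mean, and this mean is within $Ch$ of some $\bar R^h\in SO(3)$. After a rigid motion we may assume that $\bar R^h=\mathrm{Id}$ and $\int_\Omega v^h=0$. Then $A^h=(R^h-\mathrm{Id})/h$ is bounded in $H^1(\omega)$, hence in $L^4$. Along a subsequence it converges in $L^2$ to some $A\in H^1$.

A rotation $R$ satisfies $2\operatorname{sym}(R-\mathrm{Id})=-(R-\mathrm{Id})^T(R-\mathrm{Id})$. Applying this to a rotation nearest to a matrix $F$ gives
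$$|\operatorname{sym}(F-\mathrm{Id})|\le\operatorname{dist}(F,SO(3))+2|F-\mathrm{Id}|^2 .$$
Taking $F=R^h$ yields $\operatorname{sym}A^h=O_{L^2}(h)$. By Lemma 3, $\nabla_hv^h=A^hQ_0+O_{L^2}(h)$. Therefore
$$\nabla_hv^h\to Z:=AQ_0\ \text{ in }L^2,\qquad Q_0\odot\nabla_hv^h=O_{L^2}(h).\tag{8}$$

It follows that $v^h$ and $V^h$ converge in $H^1$ to a map $V(x)$. Since $Z\in H^1$ and $Q_0\odot Z=0$, we have $V\in\mathcal V$ and $Z=[\nabla V,p]$. Finally, $S^h=h^{-1}\langle Q_0\odot\nabla_hv^h\rangle'$ is bounded in the Hilbert space $\mathcal S$, so a subsequence converges weakly in $\mathcal S$. This proves (2).

**(b) Lower bound.** We may again assume that the lower limit is finite and is a limit. The field $\nabla\langle u^h\rangle$ equals $\bar R^h\nabla y_0+O_{L^2}(h)$ by Lemma 3, and $\nabla y_0+O_{L^2}(h)$ by (2). Since $\nabla y_0$ has rank two and $\bar R^h$ is a rotation, $|\bar R^h-\mathrm{Id}|\le Ch$. So no rigid motion is needed in (a). Along a subsequence, (8) holds with $Z=[\nabla V,p]$, and Lemma 2(a) applies.

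Write $v^h=V^h+hz^h$. Since $\langle z^h\rangle=0$ and $\partial_tz^h\to p$, we have $z^h\to tp$ in $L^2$. The block of the second term in (7) is
$$S^h+\nabla y_0\odot\nabla z^h\ \to\ S+t\,\nabla y_0\odot\nabla p\quad\text{in distributions}.$$
The third term in (7) converges in $L^1$ to $(Q_1+\frac12Z)\odot Z$, whose block is $t\nabla b_0\odot\nabla V+\frac12\nabla V\odot\nabla V$. Hence
$$E'=S+\tfrac12\nabla V\odot\nabla V+tB(V)+N,\tag{9}$$
and Lemma 2(a) gives the lower bound.

**(c) Recovery sequence.** First let $S=\nabla y_0\odot\nabla w$ with $w\in C^\infty(\bar\omega;\mathbb R^3)$. Put $Z=[\nabla V,p]$ and take
$$v^h=\tilde V+h(w+t\tilde p),\qquad\text{so that}\qquad\nabla_hv^h=\tilde Z+h[\nabla w+t\nabla\tilde p,\ 0].$$
By Lemma 1, $h\nabla_hv^h\to0$ uniformly, so $r[u^h]\to0$ uniformly. Also $\tilde Z\to Z$ in $H^1\subset L^4$ and $h\nabla\tilde p\to0$ uniformly. Thus $\nabla_hv^h\to Z$ in $L^4$, and the third term in (7) converges in $L^2$.

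Since $Q_0\odot Z=0$, the second term in (7) is
$$Q_0\odot\Big(\frac{\tilde Z-Z}h+[\nabla w+t\nabla\tilde p,\ 0]\Big)\ \to\ Q_0\odot[\nabla w+t\nabla p,\ 0]\quad\text{in }L^2,$$
again by Lemma 1. Averaging its block in $t$ shows that $S^h\to S$ strongly in $L^2$. The other convergences in (2) are immediate. So $E[u^h]$ converges in $L^2$ to a field with block (9), and Lemma 2(b) gives the recovery sequence.

Such $S$ are dense in $\mathcal S$, the functional $\mathcal I_4(V,\cdot)$ is continuous on $L^2$, and all the convergences just obtained are strong. A diagonal sequence therefore handles every $S\in\mathcal S$.

**(d) The four terms.** The polynomials $1,t,\ell$ are orthogonal on $I$, with squared norms $1,\frac1{12},\frac1{180}$. Pythagoras' theorem gives the stated formula with $360\langle\ell N\rangle$ in place of $\mathcal R$. It remains to show that these two fields agree. Setting $\hat d=360\langle\ell d\rangle$, we have
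$$360\langle\ell N\rangle=\nabla y_0\odot\nabla\hat d+\nabla b_0\odot\nabla b_0-\tfrac12\hat G_2' .$$

The weight $\mu$ satisfies $\partial_t\mu=-360\ell$, $\mu(\pm\frac12)=0$ and $\langle t\mu\rangle=1$. Thus $\langle\mu\,\partial_td\rangle=\hat d$. Also $\langle\mu G_1\rangle=\hat G_1$, because $G_1'=t\hat G_1'$. Integrating the second equation in (1) against $\mu$ gives
$$Q_0\odot[\nabla b_0,\hat d]=\tfrac12\hat G_1 .$$

The map $\Phi=y_0+x_3b_0+\frac12x_3^2\hat d$ is a local diffeomorphism into $\mathbb R^3$ for small $|x_3|$, so $g=D\Phi^TD\Phi$ is a flat metric. The last two displays give
$$g-\hat G=O(x_3^2),\qquad(g-\hat G)'=360\langle\ell N\rangle\,x_3^2+O(|x_3|^3).$$
At $x_3=0$, therefore, $g$ and $\hat G$ have the same derivatives of order at most two, except for $\partial_{33}$.

In the sign convention of [LL], the $i3j3$ curvature component of any metric $g$ is
$$\tfrac12\big(\partial_{j3}g_{i3}+\partial_{i3}g_{j3}-\partial_{ij}g_{33}-\partial_{33}g_{ij}\big)+\text{a function of }g\text{ and its first derivatives}.$$
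Subtracting the vanishing curvature of our $g$ from that of $\hat G$ yields
$$\mathcal R=\tfrac12\partial_{33}(g-\hat G)'\big|_{x_3=0}=360\langle\ell N\rangle .\qquad∎$$

## 5. Consequences

The accompanying general results of [LL] follow quickly. We do not revisit its explicit examples.

**Convergence of infima.** By the usual argument with almost minimizers, parts (a)–(c) of Theorem A give $h^{-2}\inf\mathcal E^h\to\min\mathcal I_2$ when $\mathcal Y\ne\emptyset$. Likewise, Theorem B gives $h^{-4}\inf\mathcal E^h\to\min\mathcal I_4$ when $\inf\mathcal E^h=o(h^2)$.

**$N$ depends only on the metric.** By (1), $\xi=Q_0^Td$ is determined by
$$\langle\xi\rangle=0,\qquad\partial_t\xi_i=(G_1)_{i3}-\tfrac t2\partial_i(G_0)_{33},\qquad\partial_t\xi_3=\tfrac12(G_1)_{33}.$$
The equation $\partial_iQ_0=Q_0\Gamma_i$ then gives
$$N_{ij}=\tfrac12(\partial_i\xi_j+\partial_j\xi_i)-\xi\cdot\Gamma_ie_j+\tfrac{t^2}2\,\Gamma_ie_3\cdot G_0\Gamma_je_3-\tfrac14(G_2)_{ij}.$$

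**The non-oscillatory case.** If $G^h(x,t)=G(x,ht)$ for a fixed smooth metric $G$, then $\hat G$ is the second-order Taylor polynomial of $G$ in $x_3$. Moreover $d=\frac12\ell\hat d$, so $N$ is an even quadratic polynomial in $t$. The excess therefore vanishes, and
$$\langle tN\rangle=0,\qquad\langle N\rangle=\tfrac1{24}\nabla b_0\odot\nabla b_0-\tfrac1{48}\hat G_2' .\tag{10}$$
For general $G^h$, the equations (10) are the two compatibility conditions of [LL]. The second is equivalent to $\langle G_2'\rangle=\frac1{12}\hat G_2'$. When they hold, the first three terms in Theorem B(d) form the limit energy of $\hat G$.

**Curvature criteria.** Let $\omega$ be simply connected. By Frobenius' theorem, the system $\partial_iQ=Q\Gamma_i$ has an invertible solution exactly when $\mathcal R_{1212}=\mathcal R_{1213}=\mathcal R_{1223}=0$.

Normalize such a solution to equal $G_0^{1/2}$ at one point. The two identities for $\Gamma_i$ in Section 3 show that $QG_0^{-1}Q^T$ is constant and that $\partial_1Qe_2=\partial_2Qe_1$. Hence $Q$ is the frame of some $y_0\in\mathcal Y$. By (5), $\inf\mathcal E^h=o(h^2)$ holds exactly when $G_1'=t\hat G_1'$ and these three curvatures vanish.

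Assume this and (10). Then $\inf\mathcal E^h=o(h^4)$ holds exactly when $\mathcal R=0$ and $N\in\mathbb E_2$. Necessity follows from Theorem B(d). For sufficiency, take $V=0$ and $S=\frac1{24}\nabla y_0\odot\nabla\hat d$.

**Coercivity.** Let $\beta(y_0)=0$. Equations (5) and (6) and Poincaré's inequality give, for all $y\in\mathcal Y$,
$$\min_{R\in SO(3),\,c\in\mathbb R^3}\|y-Ry_0-c\|_{H^2}\le C\|\beta(y)\|_{L^2}.$$

For $V\in\mathcal V$, the field $A=[\nabla V,p]Q_0^{-1}$ is skew. The skew matrices $K_i=Q_0^T(\partial_iA)Q_0$ satisfy
$$K_ie_j=Q_0^T(\partial_{ij}V-A\,\partial_{ij}y_0),\qquad(K_i)_{j3}=\partial_jy_0\cdot\partial_ip+\partial_jV\cdot\partial_ib_0 .$$
So (★) applies with $\kappa=B(V)$, and $|\nabla A|\le C|B(V)|$. Poincaré's inequality gives
$$\min_{\bar A\text{ skew},\,c\in\mathbb R^3}\|V-\bar Ay_0-c\|_{H^2}\le C\|B(V)\|_{L^2}.$$
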